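\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vXb}{\bar{\mathbf{X}}}
\newcommand{\setA}{\mathcal{A}}
\newcommand{\setB}{\mathcal{B}}
\newcommand{\setU}{\mathcal{U}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\setY}{\mathcal{Y}}
\newcommand{\pt}{\epsilon_{\mathsf{T}}}
\newcommand{\pu}{\epsilon_{\mathsf{U}}}
\newcommand{\RCU}{\mathrm{RCU}}
\newcommand{\QEDA}{\hfill$\blacksquare$}

\begin{document}

\title{Finite-Blocklength Bounds on the Undetected Error Probability:
A Proof via One Union Bound and Averaging}
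\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two achievability bounds of
Sauter, Kislal, Durisi, Liva, Matuz, and Str\"om on the total and undetected
error probabilities of erasure decoding. One of these bounds was originally
derived from an outer detection code, and the other from a test on the
generalized information density. We obtain both, at full strength, from a
single union bound for maximum likelihood decoding followed by a threshold
test. No outer code is needed. The passage from the random ensemble to time
sharing between two codes, which previously rested on Carath\'eodory's theorem,
is reduced to the fact that a function cannot everywhere exceed its average.
An example on the binary symmetric channel shows that both bounds are false if
time sharing is disallowed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
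\section{Introduction}

\IEEEPARstart{A}{receiver} of short control packets is often better off
discarding a packet than delivering a wrong one. A decoder that may discard, or
\emph{erase}, has two figures of merit. The total error probability (TEP) is
the probability that the transmitted message is not delivered. The undetected
error probability (UEP) is the probability that another message is delivered in
its place. An achievability result must control both for the same code.

Forney~\cite{Forney} identified the best erasure rule and bounded its error
exponents. Simpler rules, which compare the likelihood with a function of the
channel output alone, were studied asymptotically by Weinberger and
Merhav~\cite{WM} and by Hayashi and Tan~\cite{HT}. At finite blocklength, Haim,
Kochman, and Erez~\cite{HKE} extended the random coding union (RCU)
bound~\cite[Thm.~16]{PPV10} to erasure decoding. Elkayam and Feder~\cite{EF14}
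used a dithered pairwise error probability as a decoding metric, and recently
derived erasure bounds by thresholding it~\cite[Sec.~V]{EF26}.

Our subject is the main result of Sauter \emph{et al.}~\cite{Sauter}, which
consists of two RCU-type bounds. The proof of~\cite[Thm.~1]{Sauter} combines an
enlarged random codebook with a random binning of the messages, which models a
cyclic redundancy check (CRC). The proof of~\cite[Thm.~2]{Sauter} uses a second
ensemble and a threshold decoder, and applies one union bound to the TEP and
another to the UEP. These calculations give ensemble averages. To obtain a
scheme that uses only two codebooks, \cite{Sauter} refers
to~\cite[App.~A]{Ostman}, which builds on the application of Carath\'eodory's
theorem in~\cite[Thm.~19]{PPV11}.

\smallskip
\paragraph*{Contributions}
We prove both bounds for arbitrary channels, input distributions, and parameter
values, without invoking any coding theorem or any result on convex sets. The
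argument is simpler in three respects.
\begin{itemize}
\item \emph{One event controls both error probabilities.} It is the event that
some wrong codeword passes the test and is at least as likely as the
transmitted one. The union bound is used once in the whole paper.
\item \emph{The outer code disappears.} The CRC bound is the threshold bound
for a different threshold. Hence, the enlarged codebook, the binning, and their
separate analysis are unnecessary.
\item \emph{Averaging replaces convex geometry.} The two codebooks come from
the usual ``no worse than the average'' argument, applied to a single linear
combination of the TEP and the UEP.
\end{itemize}
Several ingredients are borrowed. The conditional, clipped union bound is that
of~\cite{PPV10}. Up to the handling of ties, the decoder for
Theorem~\ref{thm:density} is that of~\cite{Sauter}, where our event is used for
the UEP. The test for Theorem~\ref{thm:crc} is an undithered counterpart of the
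one in~\cite{EF26}, and we claim no novelty for thresholding the pairwise error
probability. The statement of Lemma~\ref{lem:two} is also known (see
Remark~\ref{rem:two}). Our contribution is the shorter derivation. The
saddlepoint approximation in~\cite{Sauter}, which serves to evaluate the bounds
numerically, is not treated here.

\smallskip
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:bounds} states
two lemmas and the two bounds. Section~\ref{sec:example} shows that time
sharing cannot be dropped, and Section~\ref{sec:concl} concludes. The
appendices contain the complete proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Vectors are set in bold, with upper case for random vectors and lower case for
their values. The symbols $\Prob[\cdot]$, $\Ex[\cdot]$, and $\ind{\cdot}$ stand
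for probability, expectation, and the indicator of an event.

\subsection{System Model}
The alphabets $\setX$ and $\setY$ are arbitrary measurable spaces. A channel
from $\setX^n$ to $\setY^n$ is given by a jointly measurable conditional
density $P_{\vY|\vX}$ with respect to a $\sigma$-finite measure. This covers
discrete and continuous channels, with or without memory. We abbreviate
\begin{equation}
q(\vx,\vy)=P_{\vY|\vX}(\vy|\vx).
\end{equation}
The message $W$ is uniform on $\{1,\dots,M\}$, where $M=2^k$. We take $k\ge1$,
since a single message can be conveyed without error. The following notion of
code is that of~\cite[Def.~1]{Sauter}.

\begin{dfn}\label{def:code}
An $(n,k,\pt,\pu)$-code has three components:
\begin{itemize}
\item a random variable $U$, independent of the message and known at both ends,
with values in a set $\setU$ of size at most two;
\item an encoder $\phi:\setU\times\{1,\dots,M\}\to\setX^n$;
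\item a decoder $g:\setU\times\setY^n\to\{0,1,\dots,M\}$, whose output $0$ is
an erasure.
\end{itemize}
When $\phi(U,W)$ is sent and $\vY$ is received, they must satisfy
\begin{align}
\Prob[g(U,\vY)\ne W]&\le\pt\\
\Prob[g(U,\vY)\notin\{0,W\}]&\le\pu .
\end{align}
\end{dfn}

Given an input distribution $P_{\vX}$ on $\setX^n$, let
$(\vX,\vY)\sim P_{\vX}P_{\vY|\vX}$, and let $\vXb\sim P_{\vX}$ be independent
of this pair. The pairwise error probability is
\begin{equation}\label{eq:psi}
\psi(\vx,\vy)=\Prob[q(\vXb,\vy)\ge q(\vx,\vy)].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievability Bounds on TEP and UEP}\label{sec:bounds}

We first bound the performance of an arbitrary threshold test. The two theorems
of~\cite{Sauter}, whose numbering we keep, then correspond to two choices of
the test.

\subsection{Time Sharing and Threshold Decoding}
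The first lemma selects two members of an ensemble.

\begin{lem}\label{lem:two}
Let $a$ and $b$ be bounded measurable real functions of a random element $C$.
There exist values $c_1,c_2$ of $C$ and a number $p\in[0,1]$ such that
\begin{align}
p\,a(c_1)+(1-p)\,a(c_2)&=\Ex[a(C)]\label{eq:two-a}\\
p\,b(c_1)+(1-p)\,b(c_2)&\le\Ex[b(C)].\label{eq:two-b}
\end{align}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:two}.
\end{IEEEproof}

\begin{rem}\label{rem:two}
Lemma~\ref{lem:two} can also be deduced from Carath\'eodory's theorem, or from
the classical representation of a zero-mean law as a mixture of zero-mean laws
on at most two points (see~\cite{Pinelis}). The direct proof needs neither.
\end{rem}

A \emph{threshold test} is a measurable set
$\setA\subseteq\setX^n\times\setY^n$ such that
\begin{equation}\label{eq:mono}
(\vx,\vy)\in\setA,\ \ q(\vx',\vy)\ge q(\vx,\vy)
\ \Longrightarrow\ (\vx',\vy)\in\setA .
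\end{equation}
We say that $\vx$ \emph{passes} at $\vy$ if $(\vx,\vy)\in\setA$. Define
\begin{align}
\psi_{\setA}(\vx,\vy)&=\Prob[(\vXb,\vy)\in\setA,\ q(\vXb,\vy)\ge q(\vx,\vy)]
\label{eq:psiA}\\
r_{\setA}(\vx,\vy)&=\min\{1,(M-1)\psi_{\setA}(\vx,\vy)\}.\label{eq:rA}
\end{align}

\begin{lem}\label{lem:test}
For every $P_{\vX}$ and every threshold test $\setA$, there is an
$(n,k,\pt,\pu)$-code with
\begin{align}
\pt&=\Ex[r_{\setA}(\vX,\vY)\ind{(\vX,\vY)\in\setA}]\nonumber\\
&\quad+\Prob[(\vX,\vY)\notin\setA]\label{eq:test-T}\\
\pu&=\Ex[r_{\setA}(\vX,\vY)].\label{eq:test-U}
\end{align}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:test}.
\end{IEEEproof}

\subsection{The CRC Bound}
The first bound gains a factor $2^{-\Delta}$ in the UEP at the price of
$\Delta$ additional bits in the RCU expression
\begin{equation}
\RCU(\ell,n)=\Ex\big[\min\{1,(2^{\ell}-1)\psi(\vX,\vY)\}\big].
\end{equation}

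\begin{thm}[{\cite[Thm.~1]{Sauter}}]\label{thm:crc}
For every $P_{\vX}$ and every integer $\Delta\ge0$, there is an
$(n,k,\pt,\pu)$-code with
\begin{align}
\pt&=\RCU(k+\Delta,n)\label{eq:crc-T}\\
\pu&=2^{-\Delta}\,\RCU(k+\Delta,n).\label{eq:crc-U}
\end{align}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:crc}.
\end{IEEEproof}

\begin{rem}
The proof works for every real $\Delta\ge0$ and gives the factor
$(2^k-1)/(2^{k+\Delta}-1)$ in place of $2^{-\Delta}$. Moreover, it never uses
that $q$ is the true likelihood. Hence, also under mismatched decoding, some
threshold test attains the CRC bound. This is a statement about random coding
bounds, and it has no direct bearing on the polar decoders compared
in~\cite{Sauter}.
\end{rem}

\subsection{The Generalized Information Density Bound}
For $s>0$ and $\lambda\in\mathbb{R}$, define the generalized information
density and the associated likelihood threshold by
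\begin{align}
\imath_s(\vx,\vy)&=\log_2\frac{q(\vx,\vy)^s}{\Ex[q(\vXb,\vy)^s]}
\label{eq:dens}\\
\widetilde\lambda_{\vy}&=\big(2^{n\lambda}\,\Ex[q(\vXb,\vy)^s]\big)^{1/s}
\label{eq:lam}
\end{align}
and let
\begin{equation}\label{eq:psit}
\widetilde\psi(\vx,\vy)
=\Prob\big[q(\vXb,\vy)\ge\max\{q(\vx,\vy),\widetilde\lambda_{\vy}\}\big].
\end{equation}

\begin{thm}[{\cite[Thm.~2]{Sauter}}]\label{thm:density}
For every $P_{\vX}$, every $s>0$, and every $\lambda\in\mathbb{R}$, there is an
$(n,k,\pt,\pu)$-code with
\begin{align}
\pt&=\Ex\big[\min\{1,(2^k-1)\psi(\vX,\vY)\}\,
\ind{\imath_s(\vX,\vY)\ge n\lambda}\big]\nonumber\\
&\quad+\Prob[\imath_s(\vX,\vY)<n\lambda]\label{eq:dens-T}\\
\pu&=\Ex\big[\min\{1,(2^k-1)\widetilde\psi(\vX,\vY)\}\big].
\label{eq:dens-U}
\end{align}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:density}.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
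\section{A Numerical Example}\label{sec:example}

One might hope to shorten the proof further by selecting a single deterministic
code. The following example, which is not used in the proofs, shows that this
is impossible for either theorem.

Let $n=k=1$, take the binary symmetric channel with crossover probability
$1/4$, and let $P_{\vX}(1)=1/16$, so that $\Prob[\vY=1]=9/32$. A deterministic
code with TEP below $1$ decodes some output to a message. The other message is
sent with probability $1/2$ and then produces this output with probability at
least $1/4$. Hence, no deterministic code has both a TEP below $1$ and a UEP
below $1/8$. Each theorem, however, guarantees such a pair.
\begin{itemize}
\item In Theorem~\ref{thm:crc}, take $\Delta=3$. Since
$15\,\psi(1,1)=15/16<1$ and $\Prob[\vX=\vY=1]=3/64>0$, we have $\RCU(4,1)<1$.
Thus, $\pt<1$ and $\pu<1/8$.
\item In Theorem~\ref{thm:density}, take $s=\lambda=1$. Then
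$\widetilde\lambda_0=23/16$ and $\widetilde\lambda_1=9/16$, so only the pair
$(\vx,\vy)=(1,1)$ reaches the threshold. This gives $\pt=979/1024<1$ and
$\pu=9/512<1/8$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:concl}

The two achievability bounds of~\cite{Sauter} follow from the same estimate for
the same ensemble. They differ only in how the threshold is read off the
distribution of the likelihood of a wrong codeword: Theorem~\ref{thm:crc} uses
a quantile, and Theorem~\ref{thm:density} uses a moment. An averaging argument
supplies two codebooks that together meet both error constraints, and the number
two cannot be lowered in general.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendices

\section{Proof of Lemma~\ref{lem:two}}\label{app:two}
Subtracting constants, we may assume that $\Ex[a]=\Ex[b]=0$. If $a=0$ almost
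surely, take for $c_1=c_2$ any point with $a=0$ and $b\le0$. Otherwise, both
$\{a>0\}$ and $\{a\le0\}$ have positive probability. Put
\begin{equation}
\kappa=\frac{\Ex[b\,\ind{a>0}]}{\Ex[a\,\ind{a>0}]} .
\end{equation}
The function $b-\kappa a$ integrates to zero over $\{a>0\}$. Since its mean is
zero, it also integrates to zero over $\{a\le0\}$. Each of the two sets
therefore contains a point at which $b\le\kappa a$. Call these points $c_1$ and
$c_2$. Because $a(c_1)>0\ge a(c_2)$, some $p\in[0,1]$
satisfies~\eqref{eq:two-a}, and then
\begin{equation*}
p\,b(c_1)+(1-p)b(c_2)\le\kappa\big(p\,a(c_1)+(1-p)a(c_2)\big)=0 .
\end{equation*}
This is~\eqref{eq:two-b}. \QEDA

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}
Draw the codewords of $C=(\vX_1,\dots,\vX_M)$ independently from $P_{\vX}$, and
send $\vX=\vX_W$. The decoder finds the smallest index $m$ that maximizes
$q(\vX_m,\vY)$. It outputs $m$ if $\vX_m$ passes at $\vY$, and erases
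otherwise. Consider the event
\begin{equation}
\setB=\bigcup_{m\ne W}\big\{(\vX_m,\vY)\in\setA,\
q(\vX_m,\vY)\ge q(\vX,\vY)\big\}.
\end{equation}
Given $(W,\vX,\vY)$, each of the other $M-1$ codewords has law $P_{\vX}$. The
union bound thus gives
\begin{equation}\label{eq:union}
\Prob[\setB\mid W,\vX,\vY]\le r_{\setA}(\vX,\vY).
\end{equation}

An undetected error implies $\setB$. On the other hand, if $\vX$ passes and
$\setB$ does not occur, then by~\eqref{eq:mono} every other codeword has a
strictly smaller value of $q$, and the decoder outputs $W$.
By~\eqref{eq:union}, the UEP and the TEP averaged over $C$ are therefore at
most~\eqref{eq:test-U} and~\eqref{eq:test-T}, respectively.

Finally, apply Lemma~\ref{lem:two} with $a(c)$ and $b(c)$ equal to the TEP and
the UEP of the codebook $c$ under this decoder. Let $U$ select $c_1$ with
probability $p$ and $c_2$ otherwise. \QEDA

\section{Proof of Theorem~\ref{thm:crc}}\label{app:crc}
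Let $N=2^{k+\Delta}-1$ and $\setA=\{\psi\le1/N\}$. This is a threshold test,
because $\psi(\vx,\vy)$ is nonincreasing in $q(\vx,\vy)$ for fixed $\vy$. For
every $\vy$,
\begin{equation}\label{eq:level}
\Prob[(\vXb,\vy)\in\setA]\le1/N .
\end{equation}
Indeed, the set of inputs that pass at $\vy$ is either empty or the union of a
nondecreasing sequence of sets $\{\vx:q(\vx,\vy)\ge q(\vx_j,\vy)\}$ in which
every $\vx_j$ passes. (Let $q(\vx_j,\vy)$ decrease to its infimum over the
passing inputs, and use a minimizer if there is one.) Each of these sets has
probability $\psi(\vx_j,\vy)\le1/N$.

By~\eqref{eq:psiA} and~\eqref{eq:level}, we have
$\psi_{\setA}\le\min\{1/N,\psi\}$. Hence,
\begin{equation}\label{eq:pointwise}
r_{\setA}\le\frac{M-1}{N}\min\{1,N\psi\}\le2^{-\Delta}\min\{1,N\psi\}.
\end{equation}
It follows that~\eqref{eq:test-U} is at most~\eqref{eq:crc-U}. Furthermore,
$\min\{1,N\psi\}$ is at least $r_{\setA}$ on $\setA$ and equals $1$ outside
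$\setA$. Thus, \eqref{eq:test-T} is at most~\eqref{eq:crc-T}, and
Lemma~\ref{lem:test} provides the code. \QEDA

\section{Proof of Theorem~\ref{thm:density}}\label{app:density}
Apply Lemma~\ref{lem:test} to the threshold test
$\setA=\{(\vx,\vy):q(\vx,\vy)\ge\widetilde\lambda_{\vy}\}$.
By~\eqref{eq:dens} and~\eqref{eq:lam}, passing this test means that
$\imath_s(\vx,\vy)\ge n\lambda$.\footnote{If $\Ex[q(\vXb,\vy)^s]=\infty$, both
conditions fail. If $\Ex[q(\vXb,\vy)^s]=0$, the output density
$\Ex[q(\vXb,\vy)]$ vanishes, so such outputs have total probability zero.}
We have $\psi_{\setA}=\widetilde\psi$ everywhere by~\eqref{eq:psit}, and
$\psi_{\setA}=\psi$ on $\setA$ by~\eqref{eq:mono}. Hence, \eqref{eq:test-T}
and~\eqref{eq:test-U} are exactly~\eqref{eq:dens-T} and~\eqref{eq:dens-U}.
\QEDA

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
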